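\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantization in Stages for Symplectic and Poisson Fibrations}
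\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\to B$ be a submersion from a Poisson manifold whose fibres are Poisson transversals, for example a symplectic fibration with any compatible symplectic form. We prove that, up to equivalence, a star product on $M$ is the same as a fibrewise star product together with a connection over $B$ and a two-form generating its curvature.

Kravchenko obtained a quantization of $M$ from such data for weak coupling, a finite-dimensional structure group and an invariant connection on the fibre. None of these hypotheses is needed. For symplectic fibrations we also compute the characteristic class.

Our construction uses a Fock module instead of the twisted Weyl algebra bundle. We give a criterion for the Weyl bundle to suffice, and an example where it does not.
\end{abstract}

\maketitle

\noindent{\bf Key words:} deformation quantization, symplectic fibration, coupling Poisson structure, Fedosov connection, Fock module.

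\section{Introduction: the problem and the main theorem.}

A star product on a Poisson manifold $(M,\Pi)$ is an associative $\C[[\hbar]]$-bilinear product on $C^\infty(M)[[\hbar]]$, with unit $1$ and bidifferential coefficients, such that
\[
f\star g=fg+O(\hbar),\qquad f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2).
\]
An equivalence is an isomorphism $1+O(\hbar)$ given by differential operators. Star products always exist \cite{K1}. On a symplectic manifold they are the flat sections of Fedosov connections on the Weyl algebra bundle, and they are classified by a characteristic class in $H^2(M;\C)[[\hbar]]$ \cite{F1,F2,De,NT}.

When $M$ is fibred over $B$, one would like to quantize first the fibres and then the base. Kravchenko \cite{Kr} did this for symplectic fibrations. She formed the \emph{auxiliary bundle} of fibrewise quantized algebras, ran Fedosov's construction on $B$ with coefficients in it, and obtained a quantization of $M$. Her theorem assumes that:
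\begin{itemize}
\item the base and the fibre are symplectic;
\item the structure group is a finite-dimensional Lie group with a Hamiltonian action on the fibre;
\item this group preserves a symplectic connection on the fibre;
\item the form on $M$ is the weak coupling form of \cite{GLS}, with a small parameter.
\end{itemize}
We remove all four hypotheses and prove the converse.

Let $p:M\to B$ be a surjective submersion, not necessarily locally trivial. Let $\cO$ be the sheaf of smooth complex functions on $M$, and $\cO_B\subset\cO$ the subsheaf of functions that locally come from $B$. We write $x^i$ for local coordinates on $B$.

\begin{definition}
A Poisson structure $\Pi$ on $M$ is \emph{coupling} if the matrix $\Pi^{ij}=\{x^i,x^j\}$ is everywhere invertible, that is, if the fibres are Poisson transversals.
\end{definition}

For symplectic $M$ this says only that the fibres are symplectic submanifolds. Given a coupling structure, define $\omega_{ij}$, the horizontal lifts $h_i$ of $\partial/\partial x^i$, and the vertical bracket by
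\begin{equation}\label{eq:classical}
\omega_{ij}\Pi^{jk}=\delta_i^k,\qquad h_i=\omega_{ij}\{x^j,\cdot\},\qquad
\{f,g\}=\{f,g\}_V+\Pi^{ij}\,h_if\,h_jg .
\end{equation}
Vorobiev \cite{V} showed that the Jacobi identity for $\Pi$ amounts to four conditions: $\{\,,\}_V$ is Poisson, the $h_i$ preserve it, $[h_i,h_j]=\{\omega_{ij},\cdot\}_V$, and the cyclic sum of $h_i\omega_{jk}$ vanishes. Their quantum version is the following.

\begin{definition}\label{def:triple}
A \emph{triple} $(\cA,\nabla,R)$ consists of
\begin{itemize}
\item an auxiliary bundle $\cA=(\cO[[\hbar]],\ast)$, where $\ast$ is an $\cO_B$-bilinear star product;
\item a connection $\nabla=dx^i\nabla_i$, where the $\nabla_i$ are $\C[[\hbar]]$-linear derivations of $\cA$ with $\nabla_i\phi=\partial_i\phi$ for $\phi\in\cO_B$;
\item a two-form $R=\frac12R_{ij}dx^idx^j$ with coefficients in $\cA$, such that
\[
\nabla^2=\hbar^{-1}\ad R,\qquad \nabla R=0 .
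\]
\end{itemize}
It \emph{lies over} $\Pi$ if the bracket of $\ast$ is $\{\,,\}_V$, and $\nabla_i\equiv h_i$, $R_{ij}\equiv\omega_{ij}$ modulo $\hbar$. Two triples are \emph{equivalent} if they differ by an $\cO_B$-linear equivalence of star products and a substitution
\begin{equation}\label{eq:shift}
\nabla\mapsto\nabla+\ad\alpha,\qquad R\mapsto R+\hbar(\nabla\alpha+\alpha\ast\alpha),
\qquad \alpha=\alpha_idx^i,\ \ \alpha_i\in\cA .
\end{equation}
\end{definition}

Our main result is:

\begin{theorem}\label{th:main}
Let $\Pi$ be a coupling Poisson structure on $M\to B$.
\begin{enumerate}
\item A triple over $\Pi$ gives rise to a flat connection, in the directions of $B$, on the endomorphisms of a Fock module over $\cA$. The even flat sections form a star product for $\Pi$.
\item Every star product for $\Pi$ is equivalent to one obtained in this way.
\item Two triples give equivalent star products if and only if they are equivalent.
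\end{enumerate}
The resulting bijection between equivalence classes depends on no choices.
\end{theorem}

For symplectic fibres both sides can be made explicit. The bundle $p^*T^*B$ is symplectic with the form $\Pi$. Let $L\subset p^*T^*B\otimes\C$ be the $i$-eigenbundle of a compatible complex structure.

\begin{theorem}\label{th:class}
Let $\Omega_\hbar=\Omega+\hbar\Omega_1+\cdots$ be a series of closed two-forms on $M$, with $\Omega$ real and nondegenerate on the fibres. The fibrewise Fedosov quantization $\cA$ extends to a triple $(\cA,\nabla,R)$ with the following property. For every closed two-form $\beta$ on $B$ such that $\Omega+p^*\beta$ is symplectic, the triple $(\cA,\nabla,R+\beta)$ lies over its inverse, and the corresponding star product has characteristic class
\[
[\Omega_\hbar+p^*\beta]+\pi i\hbar\,c_1(L),
\]
where $L$ is formed for $\Omega+p^*\beta$.
\end{theorem}

This covers Hamiltonian fibrations with arbitrary structure group. Taking $\beta=K\omega_B$, a single pair $(\cA,\nabla)$ serves for every value of the coupling constant $K$ at which the form is nondegenerate.

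In \cite{Kr} the flat sections lie in a twisted Weyl algebra bundle. For a symplectic vector bundle $E$ on $B$ this is
$\cW_E\otimes\cA=\prod_kS^kE\otimes_{\cO_B}\cA$, with the Moyal product in the first factor. We say that a homomorphism $Q$ from a star product algebra on $M$ to some $\cW_E\otimes\cA$ is a \emph{Weyl presentation} if, modulo $\hbar$,
\[
Q(f)=f+\eta(f)+(\text{terms of degree}\ge2\text{ in }E),
\]
with $\eta(f)$ linear in $E$. It is \emph{real} if $\eta(f)$ is real for real $f$.

\begin{theorem}\label{th:weyl}
Let $\Pi$ be coupling, and let $E$ be a real symplectic vector bundle on $B$ of rank $\dim B$. The following are equivalent.
\begin{enumerate}
\item The symplectic vector bundles $(p^*T^*B,\Pi)$ and $p^*E$ are isomorphic.
\item Some star product for $\Pi$ has a real Weyl presentation.
\item Every star product for $\Pi$ has a real Weyl presentation onto the flat sections of a flat connection $\nabla^E+\nabla+\hbar^{-1}\ad\gamma$ on $\cW_E\otimes\cA$, where $(\cA,\nabla,R)$ is the corresponding triple.
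\end{enumerate}
There is a symplectic fibration with fibre $(S^2)^3$ and a compatible symplectic form for which no star product has a Weyl presentation, real or not, with any $E$ of rank $\dim B$.
\end{theorem}

So the theorem of \cite{Kr} cannot be extended to all compatible forms without replacing the Weyl bundle. Condition (1) does hold for weak coupling, and near any embedded symplectic leaf of a Poisson manifold.

The identities in Definition \ref{def:triple} are those of the tight families of Kontsevich \cite[Appendix A.2]{K2} and \v Severa \cite{Se}. \v Severa quantizes families of Poisson structures to tight families by the formality theorem. Together with \cite{V} and \cite{K1}, this leads one to expect an abstract bijection as in Theorem \ref{th:main}, but it does not say how the algebra on $M$ is recovered from the triple. Our proof of Theorem \ref{th:main} does not use formality. For non-symplectic fibres we do not compute the Kontsevich class of the resulting product.

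Connections on families of star products are studied in \cite{AMS}. The fibrewise product of \cite{Kr} was recently recovered with Toeplitz operators, for prequantizable fibrations, in \cite{CR}. Berezin--Toeplitz quantization in stages of K\"ahler fibrations is treated in \cite{IP}.

Several ideas in the proof come from earlier work. The iterations are Fedosov's. Fock modules appear in Toeplitz quantization \cite{G} and, with Fedosov connections, in \cite{NT2,CLL}. The shift by half a first Chern class is familiar from the K\"ahler case \cite{Ka}. In the converse direction we add oscillators to the coordinates $x^i$ to make them commute. This is the conversion of second class constraints \cite{BGL}; a related formal splitting at a point occurs in \cite{Lo}.

Section \ref{sec:fock} contains the linear algebra. In Section \ref{sec:bimod} the main theorem is restated in terms of bimodules, and it is proved in Section \ref{sec:total}. Theorem \ref{th:class} is proved in Section \ref{sec:class}. Theorem \ref{th:weyl} and examples occupy Section \ref{sec:ex}.

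\medskip
\noindent{\bf Notations.} We sum over repeated indices. All sheaves live on $M$, and all operators are maps of sheaves. The order of a differential operator is required to be finite only locally. With this convention, Peetre's theorem and its multilinear version \cite[\S19]{KMS} say that linear and bilinear sheaf maps on $\cO$ are differential and bidifferential, so it is always enough to check locality. For an $\cO_B$-module $\cM$, we write $\Lambda^q(\cM)$ for the $q$-forms in the $dx^i$ with coefficients in $\cM$. The normalization of \cite{Kr} is obtained by replacing $\hbar$ with $-i\hbar$.

\section{Generalities on the Fock bundle.}\label{sec:fock}

\subsection{Operators and their symbols.}
Fix a coupling structure $\Pi$ and a compatible complex structure $J$ on $p^*T^*B$. Then $p^*T^*B\otimes\C=L\oplus\bar L$ is a sum of Lagrangian subbundles. Let $\cS^k$ be the sheaf of sections of $S^kL$. The \emph{Fock bundle} is $\cS=\bigoplus_k\cS^k$; its sections are locally finite sums. Let $\cE_0$ be the sheaf of $\cO$-linear endomorphisms of $\cS$.

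A section $\ell$ of $L$ acts on $\cS$ by multiplication. A section $\bar\ell$ of $\bar L$ acts by the derivation extending $\Pi(\bar\ell,\cdot)$. Let $y^i$ be the resulting action of $dx^i$, and put $c_i=y^k\omega_{ki}$. Then
\begin{equation}\label{eq:ccr}
[y^i,y^j]=\Pi^{ij},\qquad [c_i,y^j]=-\delta_i^j,\qquad [c_i,c_j]=-\omega_{ij}.
\end{equation}

Every $T\in\cE_0$ is uniquely a series $\sum_jT_j$ with $T_j\in\cS\otimes S^j\bar L$, where the derivations act first. Indeed, the $T_j$ are determined one after another by the restrictions of $T$ to $\cS^0,\cS^1,\dots$. We regard this series, the \emph{symbol} of $T$, as a series in commuting variables $y^i$. In these terms
\begin{equation}\label{eq:ad}
[c_i,T]=-\frac{\partial T}{\partial y^i},\qquad [y^i,T]=\Pi^{ij}\frac{\partial T}{\partial y^j}.
\end{equation}
In particular, only functions commute with all the $y^i$. The constant term $\sigma(T)$ of the symbol is the $\cS^0$-component of $T(1)$.

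On $\Lambda^\bullet(\cE_0)$ we have Fedosov's operators. Put $\delta=dx^i\,\partial/\partial y^i$. On $q$-forms of degree $m$ in $y$ put $\delta^{-1}=(m+q)^{-1}y^i\iota_{\partial_i}$, and put $\delta^{-1}=0$ if $m=q=0$. These operators are globally defined and $\cO$-linear. With $\sigma=0$ on forms of positive degree,
\begin{equation}\label{eq:hodge}
\delta\delta^{-1}+\delta^{-1}\delta=1-\sigma .
\end{equation}
We also need $\delta'=\theta_i[y^i,\cdot]$ on $\bigwedge^\bullet p^*TB\otimes\cE_0$, where $\theta_i$ is the frame dual to $dx^i$. By \eqref{eq:ad}, the bundle isomorphism $\theta_i\Pi^{ij}\mapsto dx^j$ carries $\delta'$ to $\delta$. So $\delta'$ has a homotopy satisfying \eqref{eq:hodge} as well.

Let $\nu$ be a formal variable with $\nu^2=\hbar$. From now on $\equiv$ means congruence modulo $\nu$ unless another modulus is given. Let $\tau$ be the involution of $\cS[[\nu]]$ that is $(-1)^{j+k}$ on $\nu^j\cS^k$. A $\C[[\nu]]$-linear operator is \emph{even} or \emph{odd} if it commutes or anticommutes with $\tau$. Thus $\nu$, $y^i$ and $c_i$ are odd, and $\delta$, $\delta'$ and their homotopies reverse parity. Parity never enters the sign rules.

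\begin{lemma}\label{l:koszul}
Let $(K^\bullet,\delta)$ be a complex of sheaves in nonnegative degrees with a homotopy as in \eqref{eq:hodge}, where $\sigma$ projects $K^0$ onto $\cH=K^0\cap\ker\delta$. Let $d=\pm\delta+O(\nu)$ be a $\C[[\nu]]$-linear differential on $K^\bullet[[\nu]]$. Then $d$ is exact in positive degrees over every open set. Moreover, any $\C[[\nu]]$-linear map $\tilde\sigma:K^0[[\nu]]\to\cH[[\nu]]$ with $\tilde\sigma\equiv\sigma$ restricts to an isomorphism of $\ker d$ onto $\cH[[\nu]]$.
\end{lemma}

\begin{proof}
We may assume $d\equiv\delta$. If $a=\nu^ka_k+\cdots$ is closed and of positive degree, then $\delta a_k=0$, so $a-d(\nu^k\delta^{-1}a_k)=O(\nu^{k+1})$. Iteration gives a primitive that is $O(\nu^k)$ and depends linearly and locally on $a$.

For $f\in\cH$ we have $df=O(\nu)$. Subtracting from $f$ this primitive of $df$ gives a closed section $q(f)\equiv f$. The leading coefficient of any closed section of degree $0$ lies in $\cH$. Hence $q$ extends to an isomorphism $\cH[[\nu]]\to\ker d$. Finally, $\tilde\sigma q=1+O(\nu)$ is invertible.
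\end{proof}

\subsection{Deformations of the Fock bundle.}
Let $\cA$ be any star product algebra on $M$. A \emph{right deformation} of $\cS$ is a right $\cA$-module structure on $\cS[[\nu]]$, given by even operators $r_a\equiv a$ with $r_\hbar=\nu^2$. Left deformations, with operators $l_f$, are defined in the same way. The next lemma holds for both.

\begin{lemma}\label{l:module}
Deformations exist. If $\cF$ and $\cF'$ are two of them over an open set, there is a $\C$-linear, parity preserving map $T\mapsto\hat T$ from $\cE_0$ to the $\cA$-linear operators $\cF\to\cF'$ with $\hat T\equiv T$. Consequently $\cF$ and $\cF'$ are isomorphic by an even operator $\equiv1$, and the sheaf of $\cA$-linear operators on $\cF$ is identified with $\cE_0[[\nu]]$.
\end{lemma}

\begin{proof}
Write $S^kL$ as the image of an idempotent matrix $e_k$ of functions. It is congruent modulo $\hbar$ to an idempotent matrix $\hat e_k$ over $\cA$, and $s\mapsto\hat e_k\ast s$ identifies $\cS^k[[\hbar]]$ with the module $\hat e_k\ast\cA^{n_k}$ \cite{F2,BW}. Summing over $k$ and extending to series in $\nu$ gives the \emph{standard} deformation.

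Suppose $\cF$ is standard, and let $s_\alpha\in\cS^k$ be the columns of $e_k$. For $a=(a_\alpha)\in\hat e_k\ast\cA^{n_k}$ put $\hat T(a)=\sum_\alpha r'_{a_\alpha}(Ts_\alpha)$, where $r'$ is the action on $\cF'$. This operator is $\cA$-linear and reduces to $T$. The lift of $1$ is invertible, so every deformation is isomorphic to the standard one, and the general case follows. For the last claim, note that an $\cA$-linear operator reduces to a section of $\cE_0$; subtract its lift, divide by $\nu$, and repeat.
\end{proof}

Two properties of the standard deformation will be used. If $\ast$ is $\cO_B$-bilinear, then $r_\phi=\phi$ for $\phi\in\cO_B$, and the lifting $T\mapsto\hat T$ to its endomorphisms is $\cO_B$-linear. If $Y$ is a derivation of $\cA$, the operators $\hat e_k\ast Y$ define an even operator $Y^0$ with
\begin{equation}\label{eq:lift}
[Y^0,r_a]=r_{Ya}.
\end{equation}

\section{Fock bimodules.}\label{sec:bimod}

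The link between a star product and a triple is a module on which both act.

\begin{definition}\label{def:bimod}
Let $\cQ=(\cO[[\hbar]],\star)$ be a star product for $\Pi$, and $(\cA,\nabla,R)$ a triple over $\Pi$. A \emph{Fock bimodule} between them is $\cF=\cS[[\nu]]$ with a left deformation $l$ over $\cQ$, a right deformation $r$ over $\cA$ commuting with $l$, and an even map $\bD=dx^i\bD_i:\cF\to\nu^{-1}\Lambda^1(\cF)$ such that
\begin{gather}
\nu\bD_i\equiv c_i,\qquad [\bD_i,r_a]=r_{\nabla_ia},\label{eq:B1}\\
[\bD_i,\bD_j]=-\hbar^{-1}r_{R_{ij}},\label{eq:B2}\\
[\bD_i,l_f]=0.\label{eq:B3}
\end{gather}
Here $\cO_B$ acts on $\cF$ through $r$.
\end{definition}

\begin{lemma}\label{l:first}
Let $l$ and $r$ be commuting deformations over star products $\star$ and $\ast$ with arbitrary brackets, and let $\bD$ satisfy \eqref{eq:B1} and \eqref{eq:B3}. Write $\bar\nabla_i$ for $\nabla_i$ modulo $\hbar$. Then for $f,g\in\cO$
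\begin{gather}
l_f-r_f\equiv\nu\,y^i\,\bar\nabla_if\pmod{\nu^2},\label{eq:first}\\
\{f,g\}_\star=\{f,g\}_\ast+\Pi^{ij}\,\bar\nabla_if\,\bar\nabla_jg.\label{eq:bracket}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Delta_f$ be the reduction of the odd operator $\nu^{-1}(l_f-r_f)$. It lies in $\cE_0$, because $[l_f-r_f,r_g]=O(\hbar)$. From $[\bD_i,l_f-r_f]=-r_{\nabla_if}$ we get $[c_i,\Delta_f]=-\bar\nabla_if$. By \eqref{eq:ad}, $\Delta_f-y^i\bar\nabla_if$ is a function. It is odd, so it vanishes. This proves \eqref{eq:first}. Next,
\[
[l_f-r_f,\,l_g-r_g]=l_{f\star g-g\star f}-r_{f\ast g-g\ast f}.
\]
The coefficient of $\nu^2$ in this identity is \eqref{eq:bracket}.
\end{proof}

\begin{lemma}\label{l:shift}
The existence of a Fock bimodule depends only on the equivalence classes of $\cQ$ and of the triple. The substitution \eqref{eq:shift} corresponds to $\bD_i\mapsto\bD_i-r_{\alpha_i}$.
\end{lemma}

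\begin{proof}
An equivalence of star products can be composed with $l$ or with $r$. For \eqref{eq:shift}, use $[r_a,r_b]=-r_{[a,b]}$. It gives $[\bD_i-r_{\alpha_i},r_a]=r_{\nabla_ia+[\alpha_i,a]}$ and
\[
[\bD_i-r_{\alpha_i},\bD_j-r_{\alpha_j}]=-\hbar^{-1}r_{R_{ij}}-r_{\nabla_i\alpha_j-\nabla_j\alpha_i+[\alpha_i,\alpha_j]}.\qedhere
\]
\end{proof}

In view of this lemma, the main theorem takes the following form.

\begin{theorem}\label{th:bimod}
\begin{enumerate}
\item Every triple over $\Pi$ is joined by a Fock bimodule to a star product for $\Pi$, which is unique up to equivalence.
\item Every star product for $\Pi$ is joined by a Fock bimodule to a triple over $\Pi$, which is unique up to equivalence.
\item The resulting bijection does not depend on $J$.
\end{enumerate}
\end{theorem}

\section{Quantization of the total space.}\label{sec:total}

\subsection{The Fedosov connection and its flat sections.}\label{sec:fedosov}
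Let $(\cA,\nabla,R)$ lie over $\Pi$. Let $\cF$ be the standard right deformation, and $\cE$ the sheaf of $\cA$-linear operators on it.

\begin{proposition}\label{p:flat}
There is an even $\bD$ satisfying \eqref{eq:B1} and \eqref{eq:B2}. Any two such are conjugate by an even section $g\equiv1$ of $\cE$.
\end{proposition}

\begin{proof}
Start with $\bD_i=\nabla_i^0+\nu^{-1}\hat c_i$, using \eqref{eq:lift}. This satisfies \eqref{eq:B1}. For any $\bD$ satisfying \eqref{eq:B1}, the graded commutator $D=[\bD,\cdot]$ maps $\Lambda^q(\cE)$ to $\nu^{-1}\Lambda^{q+1}(\cE)$, and $\nu D\equiv-\delta$ by \eqref{eq:ad}. Put
\[
\Theta=\bD^2+\hbar^{-1}r_R .
\]
The identity $\nabla^2=\hbar^{-1}\ad R$ shows that $\Theta$ commutes with all $r_a$, so $\Theta\in\nu^{-2}\Lambda^2(\cE)$. The identity $\nabla R=0$ gives $D\Theta=0$. By \eqref{eq:ccr} and $R_{ij}\equiv\omega_{ij}$, the coefficient of $\nu^{-2}$ in $\Theta$ vanishes.

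Suppose $\Theta=\nu^k\Theta_k+\cdots$ with $k\ge-1$. Then $\delta\Theta_k=0$. Let $b\in\Lambda^1(\cE)$ be the lift of $\delta^{-1}\Theta_k$. Adding the even term $\nu^{k+1}b$ to $\bD$ preserves \eqref{eq:B1} and changes $\Theta$ by
\[
\nu^{k+1}Db+\nu^{2k+2}b^2=-\nu^k\Theta_k+O(\nu^{k+1}).
\]
The iteration converges to a solution of $\Theta=0$.

Let $\bD$ and $\bD+b$ be two solutions. Then $b=\nu^kb_k+\cdots$ lies in $\Lambda^1(\cE)$, with $k\ge0$. The equation $Db+b^2=0$ gives $\delta b_k=0$. Let $u$ be the lift of $\delta^{-1}b_k$ and $g=1+\nu^{k+1}u$. Then $g$ is even and
\[
g\bD g^{-1}=\bD-\nu^{k+1}(Du)g^{-1}=\bD+\nu^kb_k+O(\nu^{k+1}).
\]
The product of the successive conjugations converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bimod}(1)]
Take $\bD$ as in Proposition \ref{p:flat}. Sections of $\cE$ commute with $r_R$, so $D^2=0$. This is the flat connection of Theorem \ref{th:main}.

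Let $\tilde\sigma(T)$ be the $\cS^0[[\nu]]$-component of $T(1)$. By Lemma \ref{l:koszul}, applied to $\nu D$, the map $\tilde\sigma$ identifies the flat sections of $\cE$ with $\cO[[\nu]]$. It respects parity, so it identifies the even flat sections with $\cO[[\hbar]]$. Let $l_f$ be the even flat section with $\tilde\sigma(l_f)=f$, and put
\[
f\star g=\tilde\sigma(l_fl_g).
\]
We have $l_f\equiv f$ and $l_1=1$. Thus $\star$ is a local associative deformation of the pointwise product with unit $1$. Its bracket is $\Pi$, by \eqref{eq:bracket} and \eqref{eq:classical}. So $\cF$ is a Fock bimodule.

Let $(l',r',\bD')$ be another Fock bimodule for the same triple, with star product $\star'$. By Lemma \ref{l:module} and Proposition \ref{p:flat} we may assume $r'=r$ and $\bD'=\bD$. Then each $l'_f$ is an even flat section. Hence $f\mapsto\tilde\sigma(l'_f)$ is an equivalence from $\star'$ to $\star$.
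\end{proof}

\subsection{The action of functions on the base.}
We turn to the converse. Fix a star product $\cQ$ for $\Pi$ and a left deformation $\cF$ over it. Let $\cG$ be the sheaf of $\cQ$-linear operators on $\cF$. Functions on $B$ do not commute in $\cQ$, and the first task is to make them commute in $\cG$.

\begin{definition}
A \emph{base action} is a unital homomorphism $\mu$ from $\cO_B$ to the even part of $\cG$ such that
\[
l_\phi-\mu(\phi)\equiv\nu\,y^i\partial_i\phi\pmod{\nu^2}.
\]
\end{definition}

By \eqref{eq:first}, the restriction of $r$ to $\cO_B$ in any Fock bimodule is a base action. We record two observations.

First, suppose $X^i\in\cG$ are even and $l_{x^i}-X^i\equiv\nu y^i$ modulo $\nu^2$. Every $T\in\cG$ commutes with $l_{x^i}$, so
\begin{equation}\label{eq:X}
[X^i,T]\equiv-\nu[y^i,T]\pmod{\nu^2}.
\end{equation}

Second, let $\mu,\mu'$ be base actions, and let a linear map $\xi:\cO_B\to\nu^{-1}\cG$ satisfy
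$\xi(\phi\psi)=\xi(\phi)\mu(\psi)+\mu'(\phi)\xi(\psi)$.
If $\xi=O(\nu^k)$, its coefficient of $\nu^k$ is a derivation $\cO_B\to\cE_0$. By Hadamard's lemma this coefficient has the form $\phi\mapsto\partial_i\phi\,\xi^i$. It follows that
\begin{equation}\label{eq:H}
\xi=0\text{ on a chart as soon as }\xi(x^i)=0\text{ for all }i.
\end{equation}
Examples of such maps are $\mu'-\mu$, $\phi\mapsto[T,\mu(\phi)]$ and $\phi\mapsto[T,\mu(\phi)]-\mu(\partial_i\phi)$.

\begin{proposition}\label{p:base}
There is a base action $\mu$ on $M$, and an even operator $\Psi\equiv1$ on $\cS[[\nu]]$ with $\mu(\phi)\Psi=\Psi\phi$ for all $\phi\in\cO_B$. Any two base actions are conjugate by an even section $g\equiv1$ of $\cG$.
\end{proposition}

\begin{proof}
\emph{Step 1: commuting coordinates.}
Work on a relatively compact chart of $M$ whose coordinates include the $x^i$ and over which $L$ is trivial. By Lemma \ref{l:module} we may take $\cF$ there to be the completed free module on the monomials in a frame of $L$. Then $l_f\equiv f$ modulo $\nu^2$. Let $\varrho^i\in\cG$ be right $\star$-multiplication of the coefficients by $x^i$, and put $X^i=\varrho^i-\nu\hat y^i$. These operators satisfy the hypothesis of \eqref{eq:X}, and
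\[
[X^i,X^j]=[l_{x^i}-X^i,\,l_{x^j}-X^j]-[l_{x^i},l_{x^j}]=\hbar\Pi^{ij}-\hbar\Pi^{ij}+O(\nu^3).
\]

Suppose $[X^i,X^j]=\nu^kZ^{ij}+\cdots$ with $k\ge3$. The Jacobi identity and \eqref{eq:X} show that $\frac12\theta_i\theta_jZ^{ij}$ is $\delta'$-closed. The homotopy gives $W^i$ with $Z^{ij}=[y^i,W^j]-[y^j,W^i]$. Add the even term $\nu^{k-1}\hat W^i$ to $X^i$. Since $2k-2\ge k+1$, the commutators become $O(\nu^{k+1})$. Since $k-1\ge2$, the $X^i$ do not change modulo $\nu^2$. In the limit the $X^i$ commute.

\emph{Step 2: a local base action.}
Let $\mathcal D$ be the algebra of differential operators of finite order on $\cS$ over the chart, with coefficients in $\cE_0$. The operators $l_f$ lie in $\mathcal D[[\nu]]$. So do the sections of $\cG$, because they act by right $\star$-multiplication by matrices. For multi-indices $I$ define
\[
T_0=1,\qquad T_{I+1_i}=X^iT_I-T_Ix^i=[x^i,T_I]+(X^i-x^i)T_I .
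\]
This is consistent, since the $X^i$ commute and the $x^i$ commute.

Let $m$ bound the orders of the $X^i$ modulo $\nu^k$. The first operation on the right lowers the order by one. The second raises the power of $\nu$, and raises the order by at most $m$. Hence $T_I=O(\nu^k)$ for $|I|>(k-1)(m+1)$, and
\[
\Psi=\sum_I\frac1{I!}\,T_I\,\partial_x^I
\]
is an even element of $\mathcal D[[\nu]]$. By the Leibniz rule,
\[
\Psi x^i=\sum_I\frac1{I!}(T_Ix^i+T_{I+1_i})\,\partial_x^I=X^i\Psi .
\]

Modulo $\nu^2$ we have $\Psi\equiv1-\nu y^i\partial_i$. Therefore $\mu(\phi)=\Psi\phi\Psi^{-1}$ is a homomorphism congruent to $\phi-\nu y^i\partial_i\phi$ modulo $\nu^2$. The operator $\Psi^{-1}l_f\Psi$ commutes with the $x^i$. So it contains no $\partial/\partial x^i$, and it commutes with all of $\cO_B$. Thus $\mu(\phi)\in\cG$, and $\mu$ is a base action on the chart.

\emph{Step 3: uniqueness.}
Let $\mu,\mu'$ be base actions on an arbitrary open set. Suppose that $\mu'-\mu=O(\nu^k)$ with $k\ge2$; this is always true for $k=2$. The coefficient of $\nu^k$ is a section $\xi=\theta_i\xi^i$ of $p^*TB\otimes\cE_0$. Both $X^i=\mu(x^i)$ and $\mu'(x^i)$ are commuting families. Comparing their commutators in order $\nu^{k+1}$ by \eqref{eq:X} gives $\delta'\xi=0$.

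The homotopy gives $u\in\cE_0$ with $\xi^i=[y^i,u]$, and $u$ depends linearly on $\xi$. The operator $g=1+\nu^{k-1}\hat u$ is even, and by \eqref{eq:X}
\[
gX^ig^{-1}=X^i+\nu^k\xi^i+O(\nu^{k+1}).
\]
So the base action $g\mu g^{-1}$ agrees with $\mu'$ modulo $\nu^{k+1}$. Iterating proves the last claim of the proposition.

\emph{Step 4: gluing.}
Take pairs $(\mu_a,\Psi_a)$ from Step 2 on a locally finite cover, and a subordinate partition of unity $\rho_a$. Suppose the $\mu_a$ agree modulo $\nu^k$ on overlaps, with $k\ge2$. Step 3 gives sections $u_{ab}$ such that $\mu_b-\mu_a$ has leading term $\nu^k\delta'u_{ab}$. By linearity they form an additive cocycle. Hence $u_{ab}=u_a-u_b$, where $u_a=\sum_c\rho_cu_{ac}$.

Put $g_a=1+\nu^{k-1}\hat u_a$, and replace $(\mu_a,\Psi_a)$ by $(g_a\mu_ag_a^{-1},g_a\Psi_a)$. The new base actions agree modulo $\nu^{k+1}$. In the limit they define a global $\mu$, and $\Psi=\sum_a\Psi_a\circ\rho_a$ has the required properties.
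\end{proof}

\subsection{Recovering the auxiliary bundle.}

\begin{proof}[Proof of Theorem \ref{th:bimod}(2)]
Conjugating $l$ by the operator $\Psi$ of Proposition \ref{p:base}, we may assume that ordinary multiplication by $\cO_B$ is a base action. Then the $x^i$ lie in $\cG$. On a chart consider the complex
\begin{equation}\label{eq:K}
\Big(\textstyle\bigwedge^\bullet[\theta]\otimes\cG,\ \ d=-\nu^{-1}\theta_i\ad x^i\Big).
\end{equation}
By \eqref{eq:X} we have $d\equiv\delta'$, so Lemma \ref{l:koszul} applies.

\emph{The algebra.} By \eqref{eq:H}, the kernel of $d$ in degree $0$ is the commutant $\mathcal C$ of $\cO_B$ in $\cG$. Let $\tilde\sigma(T)$ again be the $\cS^0[[\nu]]$-component of $T(1)$. It gives an isomorphism $\mathcal C\to\cO[[\nu]]$ on each chart, hence globally. This isomorphism is $\cO_B$-linear and respects parity. In particular every even section of $\nu^{-1}\mathcal C$ equals $r_a=\tilde\sigma^{-1}(a)$ for a unique $a\in\cO[[\hbar]]$. Define $\cA$ by
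\[
a\ast b=\tilde\sigma(r_br_a).
\]
This is an $\cO_B$-bilinear star product, and $r$ is a right deformation commuting with $l$.

\emph{The operator $\bD$.} The cochain $\theta_i\otimes1$ in \eqref{eq:K} is closed. So on the chart there is $C_i\in\cG$ with $[\nu^{-1}C_i,x^j]=\delta_i^j$, and we may replace $C_i$ by its odd part. By \eqref{eq:X} and \eqref{eq:ccr}, the reduction of $C_i$ differs from $c_i$ by a function, which vanishes by parity. By \eqref{eq:H}, the even operators $\bD_i=\nu^{-1}C_i$ satisfy
\begin{equation}\label{eq:D}
[\bD_i,\phi]=\partial_i\phi,\qquad [\bD_i,l_f]=0,\qquad \nu\bD_i\equiv c_i .
\end{equation}
These conditions on $dx^i\bD_i$ do not depend on the coordinates. Given local solutions $\bD^{(a)}$ and a partition of unity $\rho_a$, the sum $\bD=\sum_ar_{\rho_a}\bD^{(a)}$ is a global solution, because $\sum_ar_{\rho_a}=1$.

\emph{The connection and the two-form.} By \eqref{eq:D}, the even sections $[\bD_i,r_a]$ of $\nu^{-1}\cG$ and $\hbar[\bD_i,\bD_j]$ of $\cG$ commute with $\cO_B$. So \eqref{eq:B1} and \eqref{eq:B2} define $\nabla_ia$ and $R_{ij}$ in $\cA$. The $\nabla_i$ are derivations extending $\partial_i$. The Jacobi identity for $\bD_i,\bD_j,r_a$ gives $\nabla^2=\hbar^{-1}\ad R$. The Jacobi identity for $\bD_i,\bD_j,\bD_k$ gives $\nabla R=0$. So we have a triple.

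It lies over $\Pi$. Indeed, $R_{ij}\equiv-[c_i,c_j]=\omega_{ij}$. Taking $f=x^k$ in \eqref{eq:bracket} gives $\Pi^{kj}h_jg=\Pi^{kj}\bar\nabla_jg$, so $\bar\nabla_j=h_j$. Then \eqref{eq:bracket} and \eqref{eq:classical} give $\{\,,\}_\ast=\{\,,\}_V$.

\emph{Uniqueness.} Let $(l',r',\bD')$ be a Fock bimodule between $\cQ$ and $(\cA',\nabla',R')$. By Lemma \ref{l:module} we may assume $l'=l$. By Proposition \ref{p:base} we may also assume $r'_\phi=\phi$ for $\phi\in\cO_B$. Then $r'$ takes values in the even part of $\mathcal C$, so $a\mapsto\tilde\sigma(r'_a)$ is an $\cO_B$-linear equivalence $\cA'\to\cA$. Use it to identify $\cA'$ with $\cA$. Now $\bD_i-\bD'_i$ is an even section of $\nu^{-1}\mathcal C$, so it equals $r_{\alpha_i}$ for some $\alpha_i\in\cA$. Since $r$ is injective, the computation in Lemma \ref{l:shift} shows that the triples differ by \eqref{eq:shift}.
\end{proof}

\subsection{Independence of the complex structure.}

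\begin{proof}[Proof of Theorem \ref{th:bimod}(3)]
Join two compatible complex structures by a smooth family $J_t$, $t\in\R$. Apply Subsection \ref{sec:fedosov} to $M\times\R\to B$, with the complex structure $J_t$ and a triple independent of $t$. All the formulas there are $C^\infty(\R)$-linear. So we obtain a smooth family $\star_t$, where $\star_t$ corresponds to the triple by means of $J_t$.

The derivation $\partial_t$ of $\cA$ commutes with $\nabla$ and annihilates $R$. Let $\mathbf T$ be its lift \eqref{eq:lift}. Then $[\mathbf T,\bD]$ is an even, $D$-closed section of $\nu^{-1}\Lambda^1(\cE)$. By Lemma \ref{l:koszul} it equals $Du$ for an even $u\in\cE$. Hence $\mathbf T+u$ commutes with $\bD$, and
\[
l_{Yf}=[\mathbf T+u,l_f]
\]
defines a derivation $Y$ of $\star$.

Since $l_f\equiv r_f$, we have $Y=\partial_t+O(\hbar)$. For functions $\phi$ of $t$ we have $l_\phi=r_\phi$, so $Y\phi=\partial_t\phi$, and $Y-\partial_t$ is $C^\infty(\R)$-linear. The equation $Yf=0$ with given initial value is therefore solved uniquely, order by order in $\hbar$, by integration in $t$. The solutions form an algebra, and $f|_{t=0}\mapsto f|_{t=1}$ is an equivalence from $\star_0$ to $\star_1$.
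\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{remark}
The base entered only through the sheaf $\cO_B$ and its local coordinates. So Theorem \ref{th:main} holds, with the same proof, for any foliation of a Poisson manifold by Poisson transversals.
\end{remark}

\section{Symplectic fibrations and the characteristic class.}\label{sec:class}

\subsection{Fedosov's theorem.}
Let $U$ be a symplectic vector bundle on $M$, with form $\Pi$ and symplectic connection $\nabla^U$. Its Weyl bundle $\cW(U)$ is generated by $U$ with the relations $[u,u']=\hbar\Pi(u,u')$. It is completed with respect to the degree for which $\deg u=1$ and $\deg\hbar=2$. Write $(\nabla^U)^2=\hbar^{-1}\ad R^U$, with $R^U$ a symmetrized quadratic element. For a one-form $\gamma$ on $M$ with values in $\cW(U)$, put
\[
D_\gamma=\nabla^U+\hbar^{-1}\ad\gamma,\qquad \kappa(\gamma)=R^U+\nabla^U\gamma+\hbar^{-1}\gamma^2 .
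\]
Then $D_\gamma^2=\hbar^{-1}\ad\kappa(\gamma)$ and $D_\gamma\kappa(\gamma)=0$.

\begin{theorem}[\cite{F1,F2,De,NT}]\label{th:fedosov}
Let $\Omega=\frac12\Omega_{ab}dz^adz^b$ be symplectic, with $\Omega_{ab}\Pi^{bc}=\delta_a^c$. Let $U=T^*M$, with generators $u^a$ corresponding to $dz^a$. For every series $\Omega_\hbar=\Omega+O(\hbar)$ of closed two-forms there is
\[
\gamma=u^b\Omega_{ba}dz^a+(\text{terms of degree}\ge2)
\]
with $\kappa(\gamma)=-\Omega_\hbar$. The $D_\gamma$-flat sections, identified with their constant terms, form a star product. Its characteristic class $[\Omega_\hbar]$ is a complete invariant, and every star product is equivalent to one of these.
\end{theorem}

We allow $\nabla^U$ to have torsion, since a change of connection can be absorbed in the quadratic part of $\gamma$.

\subsection{The triple of a closed two-form.}
Let $\Omega_\hbar$ be as in Theorem \ref{th:class}. Let $V$ be the vertical bundle and $H$ its $\Omega$-orthogonal complement. Let $h_i\in H$ be the lifts of $\partial_i$, and $\omega_{ij}=\Omega(h_i,h_j)$. When $\Omega$ is symplectic, this agrees with \eqref{eq:classical}.

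Identify $V^*$ with the annihilator of $H$, and choose a symplectic connection on it over all of $M$. Let $\vartheta^\alpha$ be a local frame of $V^*$, with corresponding generators $u^\alpha$ of $\cW(V^*)$. Put $\delta_V=\vartheta^\alpha\partial/\partial u^\alpha$, and let $\delta_V^{-1}$ be its usual homotopy, in which the $dx^i$ are treated as constants.

\begin{proposition}\label{p:vertical}
There is a one-form $\gamma^V=u^\beta\Omega_{\beta\alpha}\vartheta^\alpha+(\text{terms of degree}\ge2)$ on $M$, with values in $\cW(V^*)$, such that
\[
R=\kappa(\gamma^V)+\Omega_\hbar
\]
is horizontal, that is, $R=\frac12R_{ij}dx^idx^j$. Let $\cA$ be the sheaf of sections of $\cW(V^*)$ that are flat for $D^V=D_{\gamma^V}$ along the fibres, and let $\nabla_i=D^V_{h_i}$. Then $(\cA,\nabla,R)$ is a triple, and its classical limit is $(\{\,,\}_V,h_i,\omega_{ij})$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal of forms generated by the products $dx^idx^j$. It is preserved by $D_\gamma$ for every $\gamma$. Start with $\gamma^V=u^\beta\Omega_{\beta\alpha}\vartheta^\alpha$. The part of $D^V$ of degree $-1$ is $-\delta_V$. The part of $R$ of degree $0$ is $\frac12\omega_{ij}dx^idx^j\in\mathcal I$. Since $\Omega_\hbar$ is closed and central, $D^VR=0$.

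Let $R_k$, $k\ge1$, be the part of $R$ of lowest degree after the terms in $\mathcal I$ are discarded. The equation $D^VR=0$, read modulo $\mathcal I$, gives $\delta_VR_k=0$. Every term of $R_k$ contains some $\vartheta^\alpha$, so $R_k=\delta_V\delta_V^{-1}R_k$. Adding $\delta_V^{-1}R_k$ to $\gamma^V$ changes $R$ by $-R_k$ and terms of degree $>k$. In the limit $R\in\mathcal I$.

On each fibre, $D^V$ is now a Fedosov connection as in Theorem \ref{th:fedosov}. Taking constant terms identifies $\cA$ with $\cO[[\hbar]]$ and gives an $\cO_B$-bilinear star product with bracket $\{\,,\}_V$.

The curvature $\hbar^{-1}\ad R$ of $D^V$ is horizontal. For vertical $Z$, the fields $[Z,h_i]$ and $[h_i,h_j]$ are vertical. It follows that $\nabla_i$ preserves $\cA$, and that $[\nabla_i,\nabla_j]=\hbar^{-1}\ad R_{ij}$ on $\cA$. The components of $D^VR=0$ with one vertical argument say that $R_{ij}\in\cA$. Its horizontal components say that $\nabla R=0$. Finally, $\nabla_i\equiv h_i$ modulo $\hbar$ because $\gamma^V(h_i)$ has degree at least $2$, and $R_{ij}\equiv\omega_{ij}$ by the computation in degree $0$.
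\end{proof}

\subsection{The class of the total space.}

\begin{proof}[Proof of Theorem \ref{th:class}]
Adding $p^*\beta$ to $\Omega_\hbar$ does not change $H$. The same $\gamma^V$ works, and $R$ becomes $R+\beta$. So we may assume that $\beta=0$ and $\Omega$ is symplectic.

We have an orthogonal splitting $T^*M=V^*\oplus p^*T^*B$. Give the second summand a connection preserving $\Pi$ and $J$, and let $R^L$ be its curvature on $L$. Apply Theorem \ref{th:fedosov} to the direct sum connection and to
\[
\Omega'_\hbar=\Omega_\hbar-\tfrac\hbar2\tr R^L .
\]
We get a form $\gamma^M$ with $\kappa(\gamma^M)=-\Omega'_\hbar$, and a star product $\cQ$. Since $c_1(L)=[\frac i{2\pi}\tr R^L]$, the class of $\cQ$ is $[\Omega_\hbar]+\pi i\hbar\,c_1(L)$. By Theorem \ref{th:bimod}, it is enough to join $\cQ$ to the triple of Proposition \ref{p:vertical} by a Fock bimodule.

Let $\mathcal U$ be the bundle of polynomial Weyl algebras with generators $v^\alpha$ and relations $[v^\alpha,v^\beta]=\Pi(\vartheta^\alpha,\vartheta^\beta)$. Identify it with $\bigoplus_kS^kV^*$ by symmetrization. Put
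\[
\cM=(\cS\otimes\mathcal U)[[\nu]],
\]
and extend $\tau$ by making the $v^\alpha$ odd. The algebra $\cW(V^*)$ acts on $\cM$ from the right, with $u^\alpha$ acting as $\nu v^\alpha$. The algebra $\cW(T^*M)$ acts from the left, with $u^\alpha$ acting as $\nu v^\alpha$ and the generator corresponding to $dx^i$ as $\nu y^i$. These actions $r$ and $l$ are even and commute.

Let $\nabla^{\cM}$ be the induced connection on $\cM$. In a frame $z_a$ of $L$, its curvature on the factor $\cS$ is $(R^L)^b_a\,z_b\,\partial/\partial z_a$. The symmetrization of this operator exceeds it by $\frac12\tr R^L$. Therefore
\[
(\nabla^{\cM})^2=\hbar^{-1}\big(l(R^{T^*M})-r(R^{V^*})\big)-\tfrac12\tr R^L .
\]
Put $\mathbb D=\nabla^{\cM}+\hbar^{-1}\big(l(\gamma^M)-r(\gamma^V)\big)$. This connection obeys the Leibniz rule with respect to $D_{\gamma^M}$ on the left and $D^V$ on the right. Its curvature is
\begin{equation}\label{eq:curv}
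\mathbb D^2=\hbar^{-1}\big(-\Omega'_\hbar-r(R-\Omega_\hbar)\big)-\tfrac12\tr R^L=-\hbar^{-1}r(R).
\end{equation}
The linear parts of $\gamma^M$ and $\gamma^V$ give
\begin{equation}\label{eq:lead}
\nu\mathbb D\equiv-\vartheta^\alpha\frac{\partial}{\partial v^\alpha}+dx^i\,c_i .
\end{equation}

By \eqref{eq:curv}, $\mathbb D$ is flat along the fibres. Let $\cF\subset\cM$ be the sheaf of sections that are flat along the fibres. Apply Lemma \ref{l:koszul} to the vertical part of $\nu\mathbb D$, with $\cH=\cS$. It shows that setting $v=0$ identifies $\cF$ with $\cS[[\nu]]$.

The actions of $\cQ$ and $\cA$ preserve $\cF$ and are deformations. As in Proposition \ref{p:vertical}, the operators $\bD_i=\mathbb D_{h_i}$ preserve $\cF$, and \eqref{eq:curv} gives \eqref{eq:B2}. Conditions \eqref{eq:B1} and \eqref{eq:B3} follow from \eqref{eq:lead} and the Leibniz rule. So $\cF$ is a Fock bimodule.
\end{proof}

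Together with Theorems \ref{th:main} and \ref{th:fedosov}, this classifies the triples.

\begin{corollary}
If $\Omega$ is symplectic and has symplectic fibres, every triple over its inverse is equivalent to one given by Proposition \ref{p:vertical}. Two of these are equivalent if and only if their classes $[\Omega_\hbar]$ agree.
\end{corollary}

\section{The twisted Weyl algebra bundle and examples.}\label{sec:ex}

\subsection{When the Weyl bundle suffices.}

\begin{proof}[Proof of the equivalences in Theorem \ref{th:weyl}]
$(1)\Rightarrow(3)$. Identify $p^*T^*B$ with $p^*E$, and take $L=p^*L_E$ for a compatible complex structure on $E$. Choose a unitary connection $\nabla^E$. Given a triple over $\Pi$, use the right deformation $\cF$ obtained by completing $\bigoplus_kS^kL_E\otimes_{\cO_B}\cA[\nu]$. Put $\bD^0=\nabla^E\otimes1+1\otimes\nabla$.

In a frame of $E$ coming from $B$, a symbol lifts to $\cE$ by letting its coefficients act by left $\ast$-multiplication. The rule $e\mapsto\nu y(e)$, where $y(e)$ is the action of $e$ on $\cS$, embeds $\cW_E\otimes\cA$ in $\cE$. Its image is
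\[
\cW=\Big\{\text{even series }\sum_k\nu^kT_k\ \text{ with $T_k$ a polynomial symbol of degree}\le k\Big\}.
\]
We have $[\cW,\cW]\subset\hbar\cW$ and $[\bD^0,\cW]\subset\Lambda^1(\cW)$.

Run the iteration of Proposition \ref{p:flat} with $\bD=\bD^0+\hbar^{-1}\gamma$, starting from $\gamma=\nu c_idx^i$. As long as $\gamma\in\Lambda^1(\cW)$, the form
\[
\hbar\Theta=\hbar(\nabla^E)^2+R+[\bD^0,\gamma]+\hbar^{-1}\gamma^2
\]
lies in $\Lambda^2(\cW)$; here $R$ acts by left multiplication. So $\Theta_k$ has degree at most $k+2$. Since $\delta^{-1}$ raises the degree by one, the correction $\nu^{k+3}\delta^{-1}\Theta_k$ to $\gamma$ lies in $\Lambda^1(\cW)$ again. Hence the limiting $\gamma$ lies in $\Lambda^1(\cW)$, and $D$ restricts to a flat connection of the stated form.

The flat section $l_f$ is obtained from $f$ by adding terms $\nu^{k+1}\delta^{-1}T$, where $\nu^kT$ is the leading term of $D$ applied to the previous approximation. These terms lie in $\cW$ for the same reason. So all even flat sections lie in $\cW$. By \eqref{eq:first}, the linear term of $l_f$ is $\eta(f)=h_if\,dx^i$, which is real. By Theorem \ref{th:main}, every star product arises in this way.

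$(3)\Rightarrow(2)$ holds because star products exist \cite{K1}.

$(2)\Rightarrow(1)$. Modulo $\hbar$, a Weyl presentation is a homomorphism of Poisson algebras. So $\eta$ is a derivation, and $dx^i\mapsto\eta(x^i)$ defines a bundle map
\begin{equation}\label{eq:eta}
p^*T^*B\otimes\C\longrightarrow p^*E\otimes\C .
\end{equation}
The $x^i$ are central in $\cA$. Hence the constant term of the identity $Q\{x^i,x^j\}=\{Qx^i,Qx^j\}$ says that the symplectic pairing of $\eta(x^i)$ and $\eta(x^j)$ is $\Pi^{ij}$. Thus \eqref{eq:eta} is symplectic. It is an isomorphism because the ranks agree, and it is real if $Q$ is real.
\end{proof}

\subsection{A fibration with no Weyl presentation.}
We prove the last claim of Theorem \ref{th:weyl}. Let $F=(S^2)^3$ with a product symplectic form $\omega_F$. Let $q:F\to S^6=S^2\wedge S^2\wedge S^2$ be the collapsing map. Give $S^6$ its usual almost complex structure, and consider the Hermitian bundle $Z=q^*(TS^6\oplus\C)$.

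As a real bundle, $Z$ is trivial of rank $8$. A real trivialization turns its symplectic form into a family $\omega_{ij}(m)$, $m\in F$, of constant symplectic forms on $\R^8$. Put
\[
\Omega=\omega_F+d\big(\tfrac12\,\omega_{ij}(m)\,x^idx^j\big)\qquad\text{on }F\times\R^8 .
\]
This closed form restricts to $\omega_F$ on every fibre. At $x=0$ it equals $\omega_F+\frac12\omega_{ij}dx^idx^j$. So it is symplectic on $M=F\times B$ for a small ball $B\subset\R^8$.

Over $F\times\{0\}$, the complex symplectic bundle $p^*T^*B\otimes\C$ is isomorphic to $Z\otimes_\R\C$. If there were a Weyl presentation, \eqref{eq:eta} would make this bundle trivial. We show that it is not even stably trivial.

The compact group $Sp(n)$ is a maximal compact subgroup of $Sp(2n,\C)$. So the stable class of $Z\otimes_\R\C$ is the image of that of $Z$ under $BU\to BSp$. We use three standard facts; see \cite{Bo,Hu}.
\begin{itemize}
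\item The Chern number $c_3$ maps $\pi_6(BU)=\Z$ isomorphically onto $2\Z$. As $c_3(TS^6)=\pm2$, the bundle $TS^6$ is a generator.
\item The map $\pi_5(U)\to\pi_5(Sp)=\Z/2$ is onto, because $\pi_5(Sp/U)=\pi_6(Sp)=0$.
\item The suspension of a product of spheres splits as a wedge of spheres. So $q^*$ is injective on every reduced generalized cohomology theory.
\end{itemize}
By the first two facts, $TS^6$ has nonzero class in $\widetilde{KSp}(S^6)$. By the third, $Z$ has nonzero class in $\widetilde{KSp}(F)$. This completes the proof of Theorem \ref{th:weyl}. Theorems \ref{th:main} and \ref{th:class} still apply to this fibration.

\subsection{Weak coupling.}
Let $M$ be compact, let $\Omega$ be closed and nondegenerate on the fibres, and let $\omega_B$ be symplectic. For large $K$ the horizontal forms $t\omega+Kp^*\omega_B$, $0\le t\le1$, are all nondegenerate. By homotopy invariance of symplectic vector bundles, condition (1) of Theorem \ref{th:weyl} holds for $\Omega+Kp^*\omega_B$ with $E=T^*B$. So in the weak coupling range every star product on $M$ consists of flat sections of the twisted Weyl bundle of \cite{Kr}, whatever the structure group.

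\subsection{Neighbourhoods of symplectic leaves.}
The following is the quantum counterpart of Vorobiev's description \cite{V} of a Poisson structure near a leaf.

\begin{corollary}
An embedded symplectic leaf $B$ of a Poisson manifold has a tubular neighbourhood $p:M\to B$ on which every star product is the algebra of flat sections of a flat connection on $\cW_{T^*B}\otimes\cA$. Here $\cA$ is the auxiliary bundle of the corresponding triple, and it quantizes the transverse Poisson structures.
\end{corollary}

\begin{proof}
Along $B$, the form $\Pi$ on $p^*T^*B$ is the Poisson structure of the leaf. So it is nondegenerate on a small disc bundle $M$. This bundle deformation retracts onto $B$ along $p$. Hence condition (1) of Theorem \ref{th:weyl} holds with $E=T^*B$.
\end{proof}

\end{document}
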